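\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}
\newcommand{\Q}{\mathtt Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE Inverse Isotonicity for Equilibrium Problems:\\[4pt]
Local, Necessary and Sufficient Conditions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.~~}
Galichon, Samuelson and Vernet proved that a nonreversing correspondence satisfying unified gross substitutes has a totally isotone inverse. We obtain this conclusion from strictly weaker hypotheses, on any sublattice of $\R^N$: two-sided Kelso--Crawford substitutes, and nonreversingness on coordinate faces. For upper hemicontinuous correspondences with compact convex values on an open box, we show that these hypotheses, and also the original ones, need only hold locally. When the sets of equilibrium prices are compact, our local conditions are necessary as well as sufficient. Without that compactness, we characterize the correspondences whose inverse remains isotone, or totally isotone, whenever a separable nondecreasing supply is added. Applications include a Gale--Nikaido theorem for singular Jacobians and equilibrium flows with losses.

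{\footnotesize\tableofcontents}

\section{Introduction}

This paper gives necessary and sufficient conditions for monotone comparative statics of equilibrium prices. We study a correspondence $\Q:P\rightrightarrows\R^N$, read as supply, and ask whether the set $\Q^{-1}(q)$ of prices supporting the quantities $q$ rises with $q$. No optimization problem is assumed to lie behind $\Q$.

The benchmark is Theorem 1 of Galichon, Samuelson and Vernet \cite{GSV}, henceforth GSV.\footnote{Numbered references to \cite{GSV} follow the July 2022 preprint.} It states that, under unified gross substitutes, $\Q$ has a totally isotone inverse if and only if it is nonreversing. The theorem does not say how much substitutability is necessary, and GSV show by example that the familiar condition of Kelso and Crawford \cite{KC} cannot simply take the place of theirs. Moreover, nonreversingness compares arbitrarily distant prices and is not preserved by aggregation. In applications it is therefore usually deduced from some global structure, such as a conserved total quantity.

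We first show that Kelso--Crawford substitutes, imposed for both price increases and decreases, is enough once nonreversingness is required of the goods whose prices move (Theorem~\ref{t:weak}). This elementary step needs no regularity and strictly generalizes GSV's theorem.

Our main results concern correspondences on an open box that are upper hemicontinuous with compact convex values. For these, all the hypotheses are local (Property~\ref{p:local} and Theorem~\ref{t:local}). If the sets $\Q^{-1}(q)$ are compact, our local hypotheses are \emph{equivalent} to a totally isotone inverse, with no substitutes condition maintained in the background (Theorem~\ref{t:exact}). We also find what GSV's stronger hypotheses characterize. Together with order-convexity of the values, they hold if and only if total inverse isotonicity survives the addition of every separable nondecreasing supply. The same theorem characterizes ordinary inverse isotonicity under such additions, by a strictly weaker form of unified gross substitutes (Theorem~\ref{t:robust}).

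Under a weak law of supply, we then reduce unified gross substitutes to the textbook two-good condition at prices where supply is unique (Theorem~\ref{t:am}). We extend the inverse isotonicity theorem of Gale and Nikaido \cite{GN} to singular Jacobians, obtain monotone extremal equilibria without nonreversingness, and treat flow problems in which quantities are not conserved. Examples in Appendix~\ref{a:ex} show that the generalizations are strict and that localization and necessity fail without regularity.

\section{Theory}

Goods are indexed by $z\in\{1,\dots,N\}$. We write $x<x'$ if $x\le x'$ and $x\ne x'$, $x_A$ for the restriction of $x$ to a set $A$ of goods, $\one_A$ for the indicator vector of $A$, $e_z$ for a unit vector, and $\|x\|=\sum_z|x_z|$. Brackets $[a,b]$ denote an order interval. An \emph{open box} is a product of open intervals, possibly unbounded. An \emph{outcome} is a pair $(p,q)$ with $q\in\Q(p)$. Let
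\[
S(p,p')=\{z:p_z>p'_z\}.
\]

\begin{assumption}
$P$ is a sublattice of $\R^N$, and $\Q$ has nonempty values.
\end{assumption}

\noindent This is in force throughout. Nonemptiness loses nothing relative to GSV, since under unified gross substitutes the prices with nonempty values form a sublattice.

\begin{definition}[{\bf Regularity}]
$\Q$ is \emph{regular} if $P$ is an open box and $\Q$ is upper hemicontinuous with compact convex values.
\end{definition}

\noindent We assume regularity only where we say so. It implies that the outcomes with prices in a given compact set form a compact set.

Every condition we define is invariant under the \emph{reflection} that replaces $\Q$ by $p\mapsto-\Q(-p)$ on $-P$. Reflection exchanges meets with joins, so we often prove only one half of a two-sided statement.

\subsection{Substitutes}

\subsubsection{Definitions}

Given outcomes $(p,q)$ and $(p',q')$, put $S=S(p,p')$, $T=S(p',p)$ and $E=\{z:p_z=p'_z\}$.

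\begin{definition}[{\bf Unified and weakly unified gross substitutes}]
$\Q$ satisfies \emph{unified gross substitutes} \cite{GSV} if any two outcomes admit $q^\wedge\in\Q(p\wedge p')$ and $q^\vee\in\Q(p\vee p')$ with
\begin{gather}
q^\wedge_S\ge q'_S,\qquad q^\wedge_T\ge q_T,\qquad q^\vee_S\le q_S,\qquad q^\vee_T\le q'_T,\label{e:ugs}\\
q^\wedge_E\ge q_E,\qquad q^\vee_E\le q'_E.\label{e:ties}
\end{gather}
It satisfies \emph{weakly unified gross substitutes} if this holds with \eqref{e:ties} relaxed to
\[
q^\wedge_E\ge (q\wedge q')_E,\qquad q^\vee_E\le (q\vee q')_E.
\]
\end{definition}

\begin{definition}[{\bf Two-sided Kelso--Crawford substitutes}]
$\Q$ satisfies \emph{two-sided substitutes} if, whenever $p\ge p'$, every $q\in\Q(p)$ admits $q'\in\Q(p')$ with $q_E\le q'_E$, and every $q'\in\Q(p')$ admits $q\in\Q(p)$ with $q_E\le q'_E$.
\end{definition}

When $P$ is an open box, one of these conditions holds \emph{locally} if every price lies in an open box $U\subseteq P$ such that the restriction of $\Q$ to $U$ satisfies it.

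\subsubsection{Properties}

\begin{property}\label{p:imply}
{\bf Unified gross substitutes implies both other conditions. On an open box, weakly unified gross substitutes implies two-sided substitutes.}
The first statement is immediate from \eqref{e:ties}. For the second, let $p\ge p'$ and $q\in\Q(p)$. For small $\varepsilon>0$ the price $p''=p'+\varepsilon\one_E$ is in $P$. It satisfies $p\wedge p''=p'$ and $S(p'',p)=E$, so \eqref{e:ugs} gives $q^\wedge\in\Q(p')$ with $q^\wedge_E\ge q_E$. Reflection gives the other half.\qed
\end{property}

Call a function $d$ \emph{separable} if $d(p)=(d_1(p_1),\dots,d_N(p_N))$.

\begin{property}\label{p:sep}
{\bf Adding a separable function preserves each condition.}
Every inequality in the definitions compares quantities of a good $z$ at a common value of $p_z$, so $d_z$ cancels.\qed
\end{property}

\begin{property}\label{p:local}
{\bf On an open box, each condition holds if it holds locally.}
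For two-sided substitutes, cut the line segment from $p'$ to $p\ge p'$ into finitely many pieces, each inside one of the boxes $U$, and apply the condition piece by piece.

Now let (weakly) unified gross substitutes hold locally. By Property~\ref{p:imply} and the previous paragraph, two-sided substitutes holds globally. Given two outcomes, let $r=p\wedge p'$, $x=r+t(p-r)$ and $x'=r+t(p'-r)$, with $t\in(0,1)$ so small that $x$ and $x'$ lie in the box $U$ about $r$. There are $w\in\Q(x)$ with $w\ge q$ on $T\cup E$, and $w'\in\Q(x')$ with $w'\ge q'$ on $S\cup E$. The pair $x,x'$ has the same meet and the same sets $S,T,E$ as $p,p'$. Hence the vector $q^\wedge$ for $(x,w),(x',w')$ also serves for $(p,q),(p',q')$. Reflection gives $q^\vee$.\qed
\end{property}

\subsection{Nonreversingness}

\subsubsection{Definitions}

\begin{definition}[{\bf Nonreversing and facewise nonreversing}]
Outcomes $(p,q),(p',q')$ with $p\ge p'$ form a \emph{reversal} if $q\le q'$, and a \emph{facewise reversal} if $q\le q'$ on $S(p,p')$. The correspondence is \emph{(facewise) nonreversing} if every (facewise) reversal satisfies $q\in\Q(p')$ and $q'\in\Q(p)$.
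\end{definition}

\noindent Nonreversingness is GSV's condition. The facewise version tests only the goods whose prices have moved. GSV call a nonreversing correspondence with unified gross substitutes an \emph{M0-correspondence}.

\begin{definition}[{\bf Local versions}]\label{d:loc}
$\Q$ is \emph{locally (facewise) nonreversing} if, for every outcome $(p,q)$, there is a neighborhood $U$ of $p$ such that $q\in\Q(x)$ whenever $x\in U$ and some outcome $(x,w)$ forms a (facewise) reversal with $(p,q)$, in either order.
\end{definition}

\noindent The neighborhood may depend on both $p$ and $q$, and only comparisons with $(p,q)$ itself are involved.

\subsubsection{Properties}

\begin{property}\label{p:face}
{\bf An M0-correspondence is facewise nonreversing.}
For a facewise reversal, $T$ is empty and \eqref{e:ugs}--\eqref{e:ties} give $q^\wedge\in\Q(p')$ with $q^\wedge\ge q$. Then $(p,q),(p',q^\wedge)$ is a reversal, so $q\in\Q(p')$. Reflection gives $q'\in\Q(p)$.\qed
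\end{property}

\begin{property}\label{p:weights}
{\bf Locally conserved output implies local nonreversingness.}
Suppose each $p$ has a neighborhood $U$ and weights $k(p)\in\R^N_{++}$ such that $k(p)^\top w$ is the same for all outcomes $(x,w)$ with $x\in U$. If such an outcome forms a reversal with $(p,q)$, then $w=q$, and so $q\in\Q(x)$.\qed
\end{property}

\subsection{Inverse Isotonicity Theorems}

\begin{definition}[{\bf Isotone and totally isotone inverse}]
$\Q$ is \emph{inverse isotone} if any two outcomes with $q\le q'$ satisfy
\begin{equation}\label{e:iso}
q\in\Q(p\wedge p')\quad\text{and}\quad q'\in\Q(p\vee p').
\end{equation}
It has \emph{totally isotone inverse} if \eqref{e:iso} holds whenever $q\le q'$ on $S(p,p')$.
\end{definition}

\noindent These are GSV's notions. The first says that $\Q^{-1}$ is isotone in the strong set order, so that each $\Q^{-1}(q)$ is a sublattice. The second allows each good to be ordered either by its price or by its quantity.

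\subsubsection{Weaker Hypotheses}

\begin{theorem}\label{t:weak}
(a) If $\Q$ satisfies two-sided substitutes, then it has totally isotone inverse if and only if it is facewise nonreversing.

(b) If $\Q$ satisfies weakly unified gross substitutes, then it is inverse isotone if and only if it is nonreversing.
\end{theorem}

\begin{proof}
In both parts, necessity is the case $p\ge p'$ of \eqref{e:iso}. For sufficiency, let $r=p\wedge p'$. By reflection it is enough to show $q\in\Q(r)$.

(a) Let $q_S\le q'_S$. Since $r\le p'$ and $r_S=p'_S$, there is $w\in\Q(r)$ with $w_S\ge q'_S\ge q_S$. As $S(p,r)=S$, the outcomes $(p,q),(r,w)$ form a facewise reversal. Hence $q\in\Q(r)$.

(b) If $q\le q'$, then $q^\wedge\ge q$. So $(p,q),(r,q^\wedge)$ is a reversal, and $q\in\Q(r)$.
\end{proof}

By Properties~\ref{p:imply} and~\ref{p:face}, part (a) contains GSV's Theorem 1. Examples~\ref{x:band} and~\ref{x:boss} show that each part covers regular correspondences that fail unified gross substitutes.

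\subsubsection{From Local to Global}

We use two lemmas. The first is the standard existence result for variational inequalities. The second is proved in Appendix~\ref{a:path}.

\begin{lemma}\label{l:vi}
Let $K\subseteq\R^N$ be nonempty, compact and convex, and let $\mathtt R:K\rightrightarrows\R^N$ be upper hemicontinuous with nonempty compact convex values. For every \emph{target} $y\in\R^N$ there are $x\in K$ and $w\in\mathtt R(x)$ such that $x$ minimizes $v\mapsto(w-y)^\top v$ on $K$. If $K=[l,u]$, this means
\begin{equation}\label{e:box}
x_z>l_z\implies w_z\le y_z,\qquad x_z<u_z\implies w_z\ge y_z.
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be a closed ball containing $\mathtt R(K)$. Apply Kakutani's theorem on $K\times C$ to $(x,w)\mapsto\big(\arg\min_{v\in K}(w-y)^\top v\big)\times\mathtt R(x)$.
\end{proof}

\begin{lemma}\label{l:path}
Let $X\subseteq[a,b]$ be compact and contain $b$. Suppose every $x\in X\setminus\{a\}$ is a limit of points $x'\in X$ with $x'<x$. Then $X$ contains a continuous nondecreasing path from $a$ to $b$.
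\end{lemma}

\begin{theorem}\label{t:local}
Let $\Q$ be regular.

(a) If $\Q$ is locally facewise nonreversing, then it is facewise nonreversing.

(b) If $\Q$ satisfies weakly unified gross substitutes locally and is locally nonreversing, then it is nonreversing.

\noindent In either case, any two prices $a\le b$ in $\Q^{-1}(q)$ are joined by a continuous nondecreasing path in $\Q^{-1}(q)$.
\end{theorem}

Subdividing a segment does not work here, because several changes in quantities, none of which is a reversal, can add up to one. We instead build a path adapted to $\Q$ by descending from the higher price, and then carry the quantity vector of the lower price back up along it.

\begin{proof}
Let $(b,q),(a,y)$ be a facewise reversal in case (a) and a reversal in case (b), so that $a\le b$. We construct a continuous nondecreasing path from $a$ to $b$ in $\Q^{-1}(y)$. This gives $y\in\Q(b)$, and reflection gives $q\in\Q(a)$. The case $q=y$ gives the last assertion.

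For $x\in[a,b]$, call $w\in\Q(x)$ a \emph{witness} if
\[
w\le y\ \text{ on }S(x,a)\quad\text{in case (a)},\qquad\qquad w\le y\quad\text{in case (b)}.
\]
Let $X$ be the set of prices with a witness. It contains $b$. It is compact, because witnesses have convergent subsequences and $x^n\to x$ implies $S(x,a)\subseteq S(x^n,a)$ for large $n$.

We verify the hypothesis of Lemma~\ref{l:path}. Fix $x\in X\setminus\{a\}$ with witness $w$. Let $A=S(x,a)\neq\emptyset$, and let $U\subseteq P$ be the neighborhood that Definition~\ref{d:loc} provides for $(x,w)$.

\smallskip\noindent\emph{Descent in case (a).}
For small $\delta>0$ the simplex
\[
K=\{x-h:\ h\ge0,\ h_z=0\text{ for }z\notin A,\ \|h\|=\delta\}
\]
lies in $U\cap[a,b]$. Lemma~\ref{l:vi} with target $w$ gives an outcome $(x',w')$ with $x'=x-h\in K$, where $h$ maximizes $(w'-w)^\top h$. Thus every $z\in S(x,x')$ attains $m=\max_{z\in A}(w'_z-w_z)$. If $m\le0$, then $w'$ is a witness for $x'$. If $m>0$, then $(x,w),(x',w')$ is a facewise reversal, so $w\in\Q(x')$ and $w$ is a witness for $x'$. Either way $x'\in X$, $x'<x$ and $\|x-x'\|=\delta$.

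\smallskip\noindent\emph{Descent in case (b).}
Weakly unified gross substitutes holds globally by Property~\ref{p:local}. Take $\delta>0$ so small that the cube $[x-N\delta\one,x+N\delta\one]$ lies in $U$. For $0<\eta\le\delta$, this cube contains the nonempty compact convex set
\[
K_\eta=\Big\{v:\ v\le x+\eta\one,\ \ \sum_{z\in A}(x_z-v_z)=\delta,\ \ v_z\ge x_z-\delta\text{ for }z\notin A\Big\}.
\]
Lemma~\ref{l:vi} with target $w$ gives an outcome $(v^\eta,w^\eta)$. Let $m_\eta=\max_{z\in A}(w^\eta_z-w_z)$. Since $K_\eta$ is the product of a simplex and intervals, optimality gives
\begin{align*}
z\in A,\ \ v^\eta_z<x_z+\eta&\implies w^\eta_z-w_z=m_\eta,\\
z\notin A,\ \ v^\eta_z<x_z+\eta&\implies w^\eta_z\ge w_z,\\
z\notin A,\ \ v^\eta_z>x_z-\delta&\implies w^\eta_z\le w_z.
\end{align*}

Suppose first that $m_\eta\ge0$ for some $\eta$. Then $w^\eta_z\ge w_z$ whenever $v^\eta_z\le x_z$. Weakly unified gross substitutes, applied to $(x,w),(v^\eta,w^\eta)$, gives an element of $\Q(x\wedge v^\eta)$ that is at least $w$. This is a reversal with $(x,w)$, so $w\in\Q(x\wedge v^\eta)$. Set $(\hat x,\hat w)=(x\wedge v^\eta,w)$.

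Suppose instead that $m_\eta<0$ for all $\eta$. Let $(\hat x,\hat w)$ be a limit point of $(v^\eta,w^\eta)$ as $\eta\to0$. Then $\hat w_A\le w_A$, and $\hat w_z\le w_z$ for each $z\notin A$ with $\hat x_z=x_z$.

In both situations $(\hat x,\hat w)$ is an outcome, $\hat x$ lies in the cube, $\hat x\le x$, and $\hat x_z<x_z$ for some $z\in A$. Since $x_z=a_z$ for $z\notin A$, we also have $\hat w_z\le y_z$ whenever $\hat x_z\ge a_z$. Weakly unified gross substitutes, applied to $(\hat x,\hat w),(a,y)$, now gives an element of $\Q(\hat x\vee a)$ that is at most $y$. So $x'=\hat x\vee a$ belongs to $X$, satisfies $x'<x$, and tends to $x$ as $\delta\to0$.

\smallskip\noindent\emph{Ascent.}
Lemma~\ref{l:path} gives a path $\gamma:[0,L]\to X$ from $a$ to $b$. Let $\tau$ be the largest number with $y\in\Q(\gamma(t))$ for all $t\le\tau$. It exists because $y\in\Q(a)$ and the graph of $\Q$ is closed. Suppose $\tau<L$. For $t>\tau$, take a witness $w$ for $\gamma(t)$. In case (b), $(\gamma(t),w),(\gamma(\tau),y)$ is a reversal. In case (a) it is a facewise reversal, since $S(\gamma(t),\gamma(\tau))\subseteq S(\gamma(t),a)$. The local hypothesis at $(\gamma(\tau),y)$ gives $y\in\Q(\gamma(t))$ for all $t$ slightly above $\tau$, a contradiction. Hence $\tau=L$.
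\end{proof}

\begin{corollary}\label{c:local}
Let $\Q$ be regular and locally nonreversing, and let it satisfy unified gross substitutes locally. Then $\Q$ is an M0-correspondence with totally isotone inverse, and each nonempty $\Q^{-1}(q)$ is a path-connected sublattice. In particular, an isolated equilibrium price is the only one.
\end{corollary}

\begin{proof}
Property~\ref{p:local} and Theorem~\ref{t:local}(b) show that $\Q$ is an M0-correspondence, so Theorem~\ref{t:weak}(a) applies. Any $p,p'\in\Q^{-1}(q)$ are both joined to $p\wedge p'$ within $\Q^{-1}(q)$.
\end{proof}

\subsubsection{Necessary and Sufficient Conditions}

We can now characterize the conclusion of GSV's theorem.

\begin{theorem}\label{t:exact}
Let $\Q$ be regular, with $\Q^{-1}(q)$ compact for every $q$. The following are equivalent:

(i) $\Q$ has totally isotone inverse;

(ii) $\Q$ satisfies two-sided substitutes and is facewise nonreversing;

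(iii) both conditions in (ii) hold locally.

\noindent The implications (iii)$\Leftrightarrow$(ii)$\Rightarrow$(i) do not need compactness of $\Q^{-1}(q)$.
\end{theorem}

\begin{proof}
By Property~\ref{p:local} and Theorems~\ref{t:weak}(a) and~\ref{t:local}(a), it remains to show that (i) implies two-sided substitutes. Let $p\ge p'$ and $q\in\Q(p)$. Since $\Q^{-1}(q)$ is a compact subset of the open box $P$, there is $u\in P$ with $u_z=p'_z$ for $z\notin E$, and with $u_z>v_z$ for all $z\in E$ and $v\in\Q^{-1}(q)$.

Apply Lemma~\ref{l:vi} on $[p',u]$ with target $q$, obtaining an outcome $(x,w)$. By \eqref{e:box}, $w\le q$ on $S(x,p)$. Hence (i) gives
\[
w\in\Q(x\wedge p)=\Q(p')\quad\text{and}\quad q\in\Q(x\vee p).
\]
The second inclusion shows that $x_z<u_z$ for all $z\in E$. So $w_E\ge q_E$ by \eqref{e:box}, and $w$ is the required element of $\Q(p')$. Reflection gives the other half.
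\end{proof}

The next theorem needs no condition on the sets $\Q^{-1}(q)$. It asks that the comparative statics persist when single-good suppliers join the market. Write $I$ for the identity map. A set is \emph{order-convex} if it contains $[q,q']$ whenever it contains $q$ and $q'$. Singletons and sets of constant aggregate output are examples.

\begin{theorem}\label{t:robust}
Let $\Q$ be regular. The following are equivalent:

(i) $\Q$ has order-convex values, satisfies unified gross substitutes and is nonreversing;

(ii) $\Q$ has order-convex values, and the other two conditions in (i) hold locally;

(iii) $\Q+d$ has totally isotone inverse for every separable nondecreasing function $d$;

(iv) $\Q+\lambda I$ has totally isotone inverse for every $\lambda\ge0$.

\noindent The equivalence also holds in a \emph{weak version}, with ``weakly unified'' in place of ``unified'' and ``is inverse isotone'' in place of ``has totally isotone inverse.''
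\end{theorem}

\begin{proof}
We prove both versions together. Property~\ref{p:local} and Theorem~\ref{t:local}(b) show that (i) and (ii) are equivalent, and (iii) contains (iv).

\smallskip\noindent\underline{(i) implies (iii)}:
Let $(p,q+d(p)),(p',q'+d(p'))$ be a reversal for $\Q+d$, and put $c=d(p)-d(p')\ge0$. Then $q+c\le q'$. So $(p,q),(p',q')$ is a reversal for $\Q$, and $q$ and $q'$ both lie in $\Q(p)\cap\Q(p')$. Order-convexity gives $q+c\in\Q(p')$ and $q'-c\in\Q(p)$. Thus $\Q+d$ is nonreversing. It inherits the substitutes condition by Property~\ref{p:sep}. Now apply Theorem~\ref{t:weak}(a) with Properties~\ref{p:imply} and~\ref{p:face}, or Theorem~\ref{t:weak}(b) in the weak version.

\smallskip\noindent\underline{(iv) implies (i)}:
Taking $\lambda=0$ gives nonreversingness. Write $\Q_\lambda=\Q+\lambda I$. We claim that for any $r\in P$, any $y\in\R^N$ and all large $\lambda$, there is $x^\lambda\in P$ such that
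\begin{equation}\label{e:res}
y+\lambda r\in\Q_\lambda(x^\lambda),\qquad \lambda\|x^\lambda-r\|\text{ is bounded in }\lambda.
\end{equation}
Indeed, take a cube $C=[r-\varepsilon\one,r+\varepsilon\one]\subseteq P$ and a bound $M$ on $\|w-y\|$ for $w\in\Q(C)$. Apply Lemma~\ref{l:vi} to $\Q_\lambda$ on $C$ with target $y+\lambda r$. If $\lambda\varepsilon>M$, then \eqref{e:box} cannot hold on the boundary of $C$. The solution $x^\lambda$ is therefore interior, so $w+\lambda(x^\lambda-r)=y$ for some $w\in\Q(x^\lambda)$. This proves \eqref{e:res}.

For order-convexity, let $q\le y\le q'$ with $q,q'\in\Q(r)$. Comparing the outcome in \eqref{e:res} with the outcome $(r,q'+\lambda r)$ of $\Q_\lambda$ gives $y+\lambda r\in\Q_\lambda(x^\lambda\wedge r)$. Comparing $(r,q+\lambda r)$ with this new outcome gives $y+\lambda r\in\Q_\lambda(r\vee(x^\lambda\wedge r))=\Q_\lambda(r)$. Hence $y\in\Q(r)$.

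For the substitutes condition, take outcomes $(p,q),(p',q')$ and let $r=p\wedge p'$. Define $y$ by $y_S=q'_S$, $y_T=q_T$ and $y_E=q_E$, except that $y_E=(q\wedge q')_E$ in the weak version. We need $q^\wedge\in\Q(r)$ with $q^\wedge\ge y$.

For large $\lambda$ we have $y+\lambda r\le q+\lambda p$, because $r_z<p_z$ on $S$, while $r_z=p_z$ and $y_z\le q_z$ elsewhere. Hence \eqref{e:res} and (iv) give
\[
y+\lambda r\in\Q_\lambda(x^\lambda\wedge p).
\]
Next compare this outcome with $(p',q'+\lambda p')$. For large $\lambda$ we have $y+\lambda r\le q'+\lambda p'$ on $S\cup T$. In the weak version this also holds on $E$. In the other version it is not needed on $E$, since $x^\lambda\wedge p\le p'$ there. So (iv) gives $y+\lambda r\in\Q_\lambda(x^\lambda\wedge r)$, that is,
\[
y+\lambda(r-x^\lambda\wedge r)\in\Q(x^\lambda\wedge r).
\]
These vectors are bounded and at least $y$, and $x^\lambda\wedge r\to r$ as $\lambda\to\infty$. Any limit point is the required $q^\wedge$. Reflection gives $q^\vee$.
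\end{proof}

The table collects the three characterizations for regular correspondences. Every entry in the middle two columns can be checked locally.

\begin{center}\footnotesize
\begin{tabular}{|l||c|c|c|}
\hline
Property of the inverse & Substitutes & Nonreversing & Values\\
\hline\hline
Totally isotone (given compact $\Q^{-1}(q)$) & two-sided & facewise & unrestricted\\
\hline
Isotone after adding any $d$ & weakly unified & ordinary & order-convex\\
\hline
Totally isotone after adding any $d$ & unified & ordinary & order-convex\\
\hline
\end{tabular}
\end{center}

\section{Connections with Existing Theories}

\subsection{Kelso and Crawford's Gross Substitutes}

The first half of two-sided substitutes is the supply form of the condition in \cite{KC}. Formulations for both directions of a price change are familiar from the literature on trading networks (Hatfield et al.\ \cite{HKNOW}). GSV's observation that this kind of substitutability and nonreversingness do not give inverse isotonicity remains true under regularity (Example~\ref{x:simplex}). Theorem~\ref{t:exact} shows that what is missing is exactly nonreversingness on faces.

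\subsection{Weak Gross Substitutes and the Law of Supply}

Following Ausubel and Milgrom \cite{AM}, one may impose substitutability only where supply is unique. Say that $\Q$ satisfies \emph{weak gross substitutes} if $\Q(p)=\{q\}$, $\Q(p+te_j)=\{\bar q\}$ and $t>0$ imply $\bar q_i\le q_i$ for all $i\ne j$. Say that it obeys the \emph{weak law of supply} if any two outcomes with $p>p'$ have $q_z\ge q'_z$ for at least one $z\in S(p,p')$. Appendix~\ref{a:am} proves:

\begin{theorem}\label{t:am}
Let $\Q$ be regular and obey the weak law of supply.

(a) Weak gross substitutes, two-sided substitutes and unified gross substitutes are equivalent.

(b) Suppose no set $\Q^{-1}(q)$ contains a whole coordinate line $P\cap(p+\R e_i)$, $p\in P$. Then $\Q$ has totally isotone inverse if and only if it is an M0-correspondence.
\end{theorem}

The weak law of supply follows from the usual law $(p-p')^\top(q-q')\ge0$. Part (a) therefore extends GSV's result that the subdifferential of a finite convex submodular function satisfies unified gross substitutes \cite[Theorem 3]{GSV} to correspondences that have no potential.

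The closest precedent outside optimization is Polterovich and Spivak \cite[Lemma 1]{PS}. They derive \eqref{e:ugs}--\eqref{e:ties} under similar regularity, from a cross-price restriction on \emph{all} selections. That restriction excludes even two independent producers with step supplies, a case that Theorem~\ref{t:am} covers.

\subsection{Gale and Nikaido's Theorem}

Gale and Nikaido \cite[Theorem 5]{GN} obtain an isotone inverse for a differentiable function on a rectangle whose Jacobian is everywhere a nonsingular M-matrix. Our descent through a set of solutions to inequalities is in the spirit of their argument, with Kakutani's theorem doing the work of the Jacobian. Related results pass from local to global uniqueness, given the law of demand (Allen \cite{Allen}) or the $P_0$ property (Facchinei \cite{Fac}), and from local to global monotonicity of operators (Khanh et al.\ \cite{KKMM}). Theorem~\ref{t:local} assumes neither derivatives nor any global monotonicity. Appendix~\ref{a:gn} deduces the following.

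\begin{corollary}\label{c:gn}
Let $f$ be a differentiable map from an open box to $\R^N$. Suppose that at each $p$ the Jacobian $J(p)$ has nonpositive off-diagonal entries, and $k(p)^\top J(p)\ge0$ for some $k(p)\in\R^N_{++}$. Then $f$ has totally isotone inverse.
\end{corollary}

Every nonsingular M-matrix has such weights, but here the Jacobian may be singular everywhere. The case $k(p)\equiv\one$ corresponds to Assumption 2 of Berry, Gandhi and Haile \cite{BGH}. Our weights may vary arbitrarily with $p$.

\subsection{M-matrices and Optimization}

A matrix $A$ is a nonsingular M-matrix if and only if $A+\lambda I$ has a nonnegative inverse for every $\lambda\ge0$, and also if and only if all its principal submatrices have nonnegative inverses (Berman and Plemmons \cite[Chapter 6]{BP}). Theorems~\ref{t:robust} and~\ref{t:exact} are nonlinear, set-valued counterparts of these facts, and \eqref{e:res} is the resolvent construction familiar from monotone operator theory. For injective functions, the relation between substitutes, own-price monotonicity and inverse isotonicity goes back to Mor\'e and Rheinboldt \cite{MR}.

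Within optimization, Milgrom and Shannon \cite{MS} obtain necessity by requiring comparative statics across a family of problems, and Theorem~\ref{t:robust} follows that pattern. Galichon, Hsieh and Sylvestre \cite{GHS} and L\'eger and Sylvestre \cite{LS} develop a duality between submodularity and an exchange property, with consequences for comparative statics. That duality concerns convex functions, whereas we do not assume a potential.

\section{Applications}

\subsection{Extremal Solutions}

Call $p$ a \emph{subsolution} for $y$ if some $q\in\Q(p)$ has $q\le y$. GSV \cite[Appendix B.6]{GSV} relate maximal subsolutions to solutions, assuming that $\Q$ is nonreversing and that a solution exists. Under regularity, both assumptions can be dropped. Appendix~\ref{a:perron} proves the following by a set-valued form of Perron's method.

\begin{theorem}\label{t:perron}
Let $\Q$ be regular and satisfy unified gross substitutes. Let $Y$ be the set of $y$ whose set of subsolutions is nonempty and has an upper bound in $P$. For each $y\in Y$ there is a greatest subsolution $\bar p(y)$, and $y\in\Q(\bar p(y))$. Thus $\Q^{-1}(y)$ is nonempty and has a greatest element, which is nondecreasing in $y\in Y$.
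\end{theorem}

\noindent Reflection gives the corresponding statement for least equilibrium prices.

\subsection{Equilibrium Flows with Losses}

In GSV's equilibrium flow problem, nonreversingness follows from conservation of mass. We consider a variant with capacities in which mass is not conserved.

The goods are the nodes of a finite network. An arc $\alpha$ from node $i$ to node $j\ne i$ has a finite capacity $\bar\mu_\alpha>0$ and delivers $\rho_\alpha>0$ units per unit shipped. Shipping breaks even when $p_i=G_\alpha(p_j)$, where $G_\alpha:\R\to\R$ is continuous and strictly increasing. We then call the arc \emph{tight}. The flow $\mu_\alpha$ is $0$ if $p_i>G_\alpha(p_j)$, is $\bar\mu_\alpha$ if $p_i<G_\alpha(p_j)$, and is arbitrary in $[0,\bar\mu_\alpha]$ if the arc is tight. For $p\in\R^N$, let $\Q^\alpha(p)$ be the set of resulting vectors $\mu_\alpha(\rho_\alpha e_j-e_i)$, and let $\Q=\sum_\alpha\Q^\alpha$.

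\begin{corollary}
Suppose that at each price the tight arcs, with orientation ignored, contain no cycle. Then, whatever the ratios $\rho_\alpha$, $\Q$ has totally isotone inverse and each nonempty $\Q^{-1}(q)$ is a path-connected sublattice.
\end{corollary}

\begin{proof}
Each $\Q^\alpha$ is regular. For all selections, $\mu_\alpha$ weakly falls when $p_i$ alone rises and weakly rises when $p_j$ alone rises. This gives weak gross substitutes, and the weak law of supply when $S$ is $\{i\}$ or $\{j\}$. When $S=\{i,j\}$, the law holds because the two quantities move in opposite directions. When $S$ contains another node, it holds because the quantity there is always zero. By Theorem~\ref{t:am}(a), each $\Q^\alpha$ satisfies unified gross substitutes. So does $\Q$, by adding the inequalities \eqref{e:ugs}--\eqref{e:ties}.

Since the tight arcs at $p$ form a forest, there is $k\in\R^N_{++}$ with $k_i=\rho_\alpha k_j$ on each of them. All other arcs carry constant flows near $p$, so $k^\top q$ is constant over outcomes near $p$. Apply Property~\ref{p:weights} and Corollary~\ref{c:local}.
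\end{proof}

For example, let $p$ denote log prices and $G_\alpha(t)=t-c_\alpha$, where $c_\alpha$ reflects spoilage and ad valorem taxes. A tight cycle forces a signed sum of the $c_\alpha$ to vanish, so the hypothesis holds for all $c$ outside finitely many hyperplanes. In general, no single vector $k$ works at all prices.

\section{Conclusion}

For regular correspondences with compact sets of equilibrium prices, total inverse isotonicity amounts to two local conditions: Kelso--Crawford substitutability in both directions and nonreversingness on faces. Unified gross substitutes is the stronger substitutes condition that becomes necessary when the comparative statics must withstand additional supply. Correspondences with unbounded or nonconvex values, such as uncapacitated flows, are covered by Theorem~\ref{t:weak}, but not by our localization and necessity results.

\appendix
\section{Appendix}

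\subsection{Proof of Lemma~\ref{l:path}}\label{a:path}

Fix $\delta>0$. Let $x^0=b$, and let $x^{n+1}$ minimize $\|x-a\|$ on the nonempty compact set
\[
\{x\in X:\ x\le x^n,\ \|x^n-x\|\le\delta\}.
\]
The sequence decreases to some $x^\infty\in X$. If $x^\infty\ne a$, there is $x'\in X$ with $x'<x^\infty$ and $\|x^\infty-x'\|<\delta$. For large $n$ this point is feasible and strictly better than $x^{n+1}$, a contradiction. So $x^\infty=a$.

Parametrize the polygonal line through the $x^n$, together with its endpoint $a$, by $\|x-a\|$. This is a nondecreasing $1$-Lipschitz path on $[0,\|b-a\|]$ from $a$ to $b$ that stays within $\delta$ of $X$. By the Arzel\`a--Ascoli theorem these paths have a uniform limit along some sequence $\delta\to0$, and the limit lies in $X$.\qed

\subsection{Proof of Theorem~\ref{t:am}}\label{a:am}

Unified gross substitutes implies weak gross substitutes by Property~\ref{p:imply}.

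\paragraph{Weak gross substitutes implies two-sided substitutes.}
Along a coordinate line in direction $e_z$, the projections of the sets $\Q(p)$ on coordinate $z$ are intervals. By the weak law of supply their interiors are disjoint, so all but countably many are points. The length of this interval is upper semicontinuous in $p$, hence measurable. By Fubini's theorem, the set $D$ on which $\Q(p)$ is a singleton $\{f(p)\}$ has full measure in $P$. Upper hemicontinuity makes $f$ continuous on $D$.

Let $\mathtt L(p)$ be the set of limits of $f(p^n)$ along sequences $p^n\to p$ in $D$, and let $\mathtt C(p)$ be its convex hull. The correspondence $\mathtt L\subseteq\Q$ has closed graph and nonempty values. So $\mathtt C$ is regular and $\mathtt C\subseteq\Q$.

Take $p,p+te_j\in P$, with $t$ of either sign, and $v\in\mathtt L(p)$. The points $x\in D$ with $x+te_j\in D$ are dense near $p$. By continuity of $f$ on $D$, we may choose $p^n\to p$ among them with $f(p^n)\to v$. A limit point $v'$ of $f(p^n+te_j)$ lies in $\mathtt L(p+te_j)$ and satisfies $t(v'_i-v_i)\le0$ for all $i\ne j$. Taking convex combinations and changing one price at a time, we see that $\mathtt C$ satisfies two-sided substitutes.

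It remains to show that $\Q=\mathtt C$. Let $q\in\Q(p)$. Apply Lemma~\ref{l:vi} to $x\mapsto\mathtt C(x)+x-p$ on a small cube centered at $p$, with target $q$. We obtain $x$ and $w\in\mathtt C(x)$ such that $w_z<q_z$ if $x_z>p_z$, $w_z>q_z$ if $x_z<p_z$, and $w_z=q_z$ if $x_z=p_z$. Suppose $A=S(x,p)$ is nonempty. Two-sided substitutes gives $\tilde w\in\mathtt C(x\vee p)\subseteq\Q(x\vee p)$ with $\tilde w_z\le w_z<q_z$ for all $z\in A=S(x\vee p,p)$. This contradicts the weak law of supply. By reflection, $S(p,x)$ is empty too. So $x=p$ and $q=w\in\mathtt C(p)$.

\paragraph{Two-sided substitutes implies unified gross substitutes.}
For $\lambda>0$, the weak law of supply shows that $\Q+\lambda I$ has no facewise reversal with $p\neq p'$. By Property~\ref{p:sep} and Theorem~\ref{t:weak}(a), it has totally isotone inverse. Thus $\Q+I$ satisfies condition (iv) of Theorem~\ref{t:robust}, and hence unified gross substitutes. By Property~\ref{p:sep}, so does $\Q$.

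\paragraph{Part (b).}
An M0-correspondence has totally isotone inverse. Conversely, let $\Q$ have totally isotone inverse. It is nonreversing, so by part (a) we need only prove weak gross substitutes. Suppose instead that $\Q(p)=\{q\}$ and $\Q(\bar p)=\{\bar q\}$, where $\bar p=p+te_j$, $t>0$, and $\bar q_i>q_i$ for some $i\ne j$.

Let $s>0$ with $p+se_i\in P$. Lemma~\ref{l:vi} on $[p,p+se_i]$ with target $\bar q$ gives an outcome $(x,w)$. By \eqref{e:box}, $x\neq p$, and so $w_i\le\bar q_i$. Since $S(x,\bar p)=\{i\}$, we get $w\in\Q(x\wedge\bar p)=\{q\}$. Thus $w_i<\bar q_i$, and \eqref{e:box} forces $x=p+se_i$. Hence $q\in\Q(p+se_i)$.

Now let $s>0$ with $p-se_i\in P$. Lemma~\ref{l:vi} on $[\bar p-se_i,\bar p]$ with target $q$ gives an outcome $(x,w)$. By \eqref{e:box}, $x\ne\bar p$, and so $w_i\ge q_i$. Since $S(p,x)=\{i\}$, we get $q\in\Q(p\wedge x)$ and $w\in\Q(p\vee x)=\{\bar q\}$. Thus $w_i>q_i$, and \eqref{e:box} forces $x=\bar p-se_i$. Hence $q\in\Q(p-se_i)$.

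So $\Q^{-1}(q)$ contains a whole coordinate line, a contradiction.\qed

\subsection{Proof of Corollary~\ref{c:gn}}\label{a:gn}

Each $f_i$ is nonincreasing in $p_j$ for $j\ne i$, so $f$ satisfies unified gross substitutes. We must show that $f$ is nonreversing.

Let $f^\varepsilon=f+\varepsilon I$ with $\varepsilon>0$. For $x>p$ close to $p$,
\[
k(p)^\top\big(f^\varepsilon(x)-f^\varepsilon(p)\big)\ge\varepsilon\, k(p)^\top(x-p)-o(\|x-p\|)>0,
\]
and the left side is likewise negative for $x<p$ close to $p$. So no nearby $x\neq p$ forms a reversal with $p$ for $f^\varepsilon$. By Corollary~\ref{c:local}, $f^\varepsilon$ has totally isotone inverse. It is not constant on any nontrivial nondecreasing path, so by Theorem~\ref{t:local} it takes distinct values at distinct comparable prices. Therefore
\begin{equation}\label{e:strict}
f^\varepsilon(x)\le f^\varepsilon(x')\text{ on }S(x,x')\implies f^\varepsilon(x)=f^\varepsilon(x\wedge x')\implies x\le x'.
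\end{equation}

Now let $a<b$ and $f(b)\le f(a)$. For $t\in[0,1]$, let $x^\varepsilon(t)$ solve \eqref{e:box} for $f^\varepsilon$ on $[a,b]$, with target $y(t)=f(a)+\varepsilon(a+t(b-a))$. If $x$ and $x'$ are solutions for $t\le t'$, then $f^\varepsilon(x)\le y(t)\le y(t')\le f^\varepsilon(x')$ on $S(x,x')$, so $x\le x'$ by \eqref{e:strict}. Hence $x^\varepsilon(t)$ is unique and nondecreasing in $t$. Its graph is closed, so it is continuous. Also $x^\varepsilon(0)=a$ and $x^\varepsilon(1)=b$.

On this path, $|f_z(x)-f_z(a)|\le\varepsilon\|b-a\|$ whenever $a_z<x_z<b_z$. Parametrize the path by $\|x-a\|$ and take a uniform limit along a sequence $\varepsilon\to0$. We obtain a nondecreasing $1$-Lipschitz path $\gamma$ from $a$ to $b$ with
\[
a_z<\gamma_z(t)<b_z\implies f_z(\gamma(t))=f_z(a).
\]

Consider an interior $t$ at which $v=\gamma'(t)\ge0$ exists, and let $J=J(\gamma(t))$. If $v_z>0$, then $a_z<\gamma_z<b_z$ near $t$, so $(Jv)_z=0$. If $v_z=0$, the off-diagonal signs give $(Jv)_z\le0$. Since $k(\gamma(t))^\top Jv\ge0$, it follows that $Jv=0$.

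Thus each $f_z\circ\gamma$ has zero derivative outside a null set. The set where the derivative vanishes has null image. So does the exceptional null set, because $f_z\circ\gamma$ is pointwise Lipschitz. The range of $f_z\circ\gamma$ is therefore an interval of length zero, and $f(b)=f(a)$.\qed

\subsection{Proof of Theorem~\ref{t:perron}}\label{a:perron}

Fix $y\in Y$. By \eqref{e:ugs}--\eqref{e:ties}, the join of two subsolutions is a subsolution. The subsolutions above a given one form a compact set, and a maximizer $\bar p$ of the sum of coordinates on this set is therefore the greatest subsolution. Choose $\bar q\in\Q(\bar p)$ with $\bar q\le y$.

Let $A$ be any set of goods. On a small box $[\bar p,\bar p+\varepsilon\one_A]\subseteq P$, define
\[
\mathtt R(x)=\{q\in\Q(x):\ q_z\le y_z\text{ for all }z\notin A\}.
\]
These sets are nonempty by two-sided substitutes, and they are convex. The graph of $\mathtt R$ is compact. Lemma~\ref{l:vi} with target $y$ gives $x$ and $w\in\mathtt R(x)$ with $w\le y$ on $S(x,\bar p)$. Unified gross substitutes, applied to $(x,w),(\bar p,\bar q)$, gives $q^\vee\in\Q(x)$ with $q^\vee\le y$. Hence $x=\bar p$. By \eqref{e:box}, we have found $w\in\Q(\bar p)$ with $w\ge y$ on $A$ and $w\le y$ off $A$.

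If $y\notin\Q(\bar p)$, separation gives $c$ with $c^\top(q-y)>0$ for all $q\in\Q(\bar p)$. The vector $w$ found for $A=\{z:c_z<0\}$ violates this. So $y\in\Q(\bar p)$. Finally, solutions are subsolutions, and the set of subsolutions grows with $y$.\qed

\subsection{Examples}\label{a:ex}

Here $N=2$, $P=\R^2$ unless stated otherwise, and $\Delta=\{m\ge0:m_1+m_2=1\}$.

\begin{example}[Theorem~\ref{t:weak}(a) is strictly more general than GSV's theorem]\label{x:band}
Let $\phi_z(p)=\operatorname{sign}(p_z)\max\{|p_z|-1,0\}$, so that producers ignore price changes within a band, and let
\[
\Q(p)=\phi(p)+\arg\max_{m\in\Delta}m^\top\phi(p).
\]
This is regular, and each $\Q^{-1}(q)$ is compact. Take outcomes with $q=\phi(p)+m$ and $q'=\phi(p')+m'$, and let $A=S(\phi(p),\phi(p'))\subseteq S(p,p')$. If $A$ has one or two elements, then $\sum_Am_z\ge\sum_Am'_z$, and so $\sum_Aq_z>\sum_Aq'_z$. Hence $q\le q'$ on $S(p,p')$ forces $\phi(p)\le\phi(p')$. Then $\phi(p\wedge p')=\phi(p)$ and $\phi(p\vee p')=\phi(p')$, which gives \eqref{e:iso}. All conditions of Theorem~\ref{t:exact} therefore hold. Yet even weakly unified gross substitutes fails: the outcomes $((0,1),(1,0))$ and $((1,0),(0,1))$ would require $q^\wedge\ge(1,1)$ in $\Q(0)=\Delta$.
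\end{example}

\begin{example}[The two versions of Theorem~\ref{t:robust} differ]\label{x:boss}
Let $\Q(p)$ consist of the vectors $(p_1-\theta,p_2+\theta)$, where $\theta=0$ if $p_2<0$, $\theta\in[0,1]$ if $p_2=0$, and $\theta=1$ if $p_2>0$. For outcomes of $\Q+\lambda I$ with $q\le q'$, the second coordinate gives $p_2\le p'_2$ and $\theta\le\theta'$, and the first then gives $p_1\le p'_1$. By Theorem~\ref{t:robust}, $\Q$ is nonreversing and satisfies weakly unified gross substitutes. However, $((1,0),(0,1))$ and $((0,0),(0,0))$ form a facewise reversal, and $(0,1)\notin\Q(0)$. By Property~\ref{p:face}, unified gross substitutes fails. This also shows that Theorem~\ref{t:am}(a) needs the weak law of supply.
\end{example}

\begin{example}[Theorem~\ref{t:weak}(a) needs the facewise condition]\label{x:simplex}
The regular correspondence $\Q(p)=p+\Delta$ satisfies two-sided substitutes. Summing coordinates shows that every reversal has $p=p'$, so $\Q$ is nonreversing. But $\Q^{-1}(q)=q-\Delta$ is not a sublattice.
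\end{example}

\begin{example}[Limits of the necessity results]
The function $f(p)=(p_2,p_2)$ has totally isotone inverse, because $f(p)\le f(p')$ on $S(p,p')$ forces $p_2\le p'_2$. It obeys the weak law of supply and violates weak gross substitutes. So the conditions on $\Q^{-1}(q)$ in Theorems~\ref{t:exact} and~\ref{t:am}(b) cannot be deleted.

On $P=\{0,1\}^2$, let $f(p)=(p_1+p_2/2,p_2)$. For every $\lambda\ge0$, outcomes of $f+\lambda I$ with $q\le q'$ on $S(p,p')$ have $p\le p'$, but weak gross substitutes fails. So Theorems~\ref{t:exact} and~\ref{t:robust} do not extend to arbitrary sublattices.
\end{example}

\begin{example}[Limits of localization]
Let $g:\R\to\R^2$ interpolate linearly between $g(0)=(0,0)$, $g(1)=g(2)=(1,-3)$ and $g(3)=(-2,-2)$, and be constant on $(-\infty,0]$ and on $[3,\infty)$. If $|s-t|<1$, then $g(s)$ and $g(t)$ are equal or incomparable. On the diagonal of $\R^2$, the function $(t,t)\mapsto g(t)$ therefore is locally facewise nonreversing, and it satisfies unified gross substitutes trivially. But it is not nonreversing, since $g(3)<g(0)$. So the box in Theorem~\ref{t:local} cannot be replaced by an arbitrary convex sublattice.

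Now let $h=(4,-4)$, and define $\Q(p)=\{h\}$ if $p_1>p_2$, $\Q(p)=\{-h\}$ if $p_1<p_2$, and $\Q(t,t)=\{h,-h,g(t)\}$. This is upper hemicontinuous and compact-valued on $\R^2$. In a facewise reversal with $p\ne p'$, either $q=q'$ or both are values of $g$. Hence $\Q$ is locally facewise nonreversing, but it is not nonreversing. So convexity of the values cannot be deleted from Theorem~\ref{t:local}(a).
\end{example}

\end{document}
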